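\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pos}{\operatorname{Pos}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eq}{\operatorname{eq}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sse}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\sio}{\sigma_{\mathrm{io}}}

\begin{document}
\title{The HOM problem for infinite trees is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Regular tree languages, infinite trees, tree homomorphisms, automata with constraints}

\begin{abstract}
The HOM problem asks whether the image $h(L)$ of a regular tree language $L$ under a tree homomorphism $h$ is regular. Godoy and Gim\'enez proved it decidable for finite trees. We prove it decidable for regular languages of finite and infinite trees, even when $h$ maps letters to infinite regular trees. The image is regular if and only if it can be produced by duplicating only trees from a finite set, which is computable from $L$ and $h$. We also decide inclusion and equality of homomorphic images. This solves the problem ``$\sio(L)=R$?'' of Camino, Diekert, Dundua, Marin and S\'enizergues for all finite regular substitutions. Finally, we decide emptiness for parity tree automata with arbitrary local disequality constraints, which was known for constraints between siblings.

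All results follow from one pumping theorem. Its proof does not use the known results for finite trees, and so it gives a short new proof of their decidability, too.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Historical background}
Regular word languages are closed under homomorphisms and under regular substitutions. For this reason Conway's theory of regular matching~\cite{Con71} handles the equation $\sigma(L)=R$ as well as the inclusion $\sigma(L)\sse R$. For trees the closure property fails, because a homomorphism may duplicate its arguments. For instance, $h(x)=f(1,1)$ turns unary trees into full binary trees.

The \emph{HOM problem} is to decide, given a regular tree language $L$ and a homomorphism $h$, whether $h(L)$ is regular. For finite trees it was open for decades until Godoy and Gim\'enez~\cite{GG13} solved it. They also decided the inclusion $h_1(L_1)\sse h_2(L_2)$. Creus, Gasc\'on, Godoy and Ramos~\cite{CGGR16} showed that these problems, and finiteness of the difference of two images, are \textsc{Exptime}-complete. Both papers build on automata which compare subtrees at a bounded distance from the current node. Emptiness of such automata is undecidable with equality constraints~\cite[Chapt.~4]{tata}, and decidable with disequality constraints~\cite{CJ03}. The HOM problem lies close to the border of decidability: regularity of the range of a deterministic top-down transducer is undecidable~\cite{Ful94}. Later work has treated weighted versions, again for finite trees~\cite{MNP23}.

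\subsection{The problem for infinite trees}
Camino, Diekert, Dundua, Marin and S\'enizergues~\cite{CDDMS22} carried Conway's theory over to infinite trees for the inclusion $\sio(L)\sse R$, where $\sio$ is the inside-out extension of a substitution $\sigma$. Their method computes inverse images, which are regular. It gives no access to the opposite inclusion. They ask how to decide ``$\sio(L)=R$?'' and point to the HOM problem for finite trees as the known case.

On infinite trees, Carayol, L\"oding and Serre~\cite{CLS16} decided emptiness for parity automata with equality and disequality constraints between \emph{siblings}, extending the model of Bogaert and Tison~\cite{BT92}. Landwehr and L\"oding studied global constraints~\cite{LL19}; see also~\cite{Lan21}. The copies made by a homomorphism need not be siblings. We know of no earlier decision procedure for regularity or inclusion of arbitrary homomorphic images of infinite trees.

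The proofs for finite trees work by induction from the leaves. The next example shows that the parity condition is a real obstacle.

\begin{exa}\label{ex:intro}
Let $f$ and $g$ have rank two. Let $R$ be the set of trees with finitely many $g$'s on each path. Let $K$ be the set of trees in which some node has two equal subtrees as its children. The set $K$ is a homomorphic image of a regular language. The set $R$ is uncountable, and for any finite set of nodes it contains a tree in which these nodes have different children. Nevertheless $R\sse K$. Indeed, if every subtree of a tree contains a $g$, then some path has infinitely many $g$'s. So each tree of $R$ has the subtree $t=f(t,t)$. Thus one can remove any finite number of unwanted equalities, but removing all of them destroys acceptance.
\end{exa}

\subsection{Statement of the main results}
Trees may be finite or infinite, and regular languages are given by parity automata. A homomorphism maps each letter to a finite or infinite regular tree with holes. Our main results are in Sec.~\ref{sec:main}. The central one is Thm.~\ref{thm:hom}, which says that the following problem is decidable.
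\begin{itemize}
\item Input: A regular tree language $L$ and a homomorphism $h$.
\item Question: Is $h(L)$ regular?
\end{itemize}
Moreover, one can compute a finite set $F_0$ of regular trees such that $h(L)$ is regular if and only if each of its trees can be produced by duplicating only members of $F_0$.

We derive this from Thm.~\ref{thm:main}. There $K$ is any language accepted by a parity automaton with local equality constraints, for example another homomorphic image. We decide whether $h(L)\sse K$, whether $h(L)\setminus K$ is finite, and whether some regular language lies between $h(L)$ and $K$. Two consequences are:
\begin{itemize}
\item The problem ``$\sio(L)=R$?'' is decidable whenever every $\sigma(x)$ is a finite set of regular trees (Cor.~\ref{cor:subst}).
\item Emptiness is decidable for parity automata with disequality constraints between arbitrary relative positions (Cor.~\ref{cor:diseq}).
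\end{itemize}

\subsection{Roadmap to prove Theorem~\ref{thm:hom}}
We take three ideas from~\cite{GG13}: images are described by equality constraints, their complements by disequality constraints, and a regular image should need only finitely many duplicated trees. The separate treatment of constraints close to a pumping position and far from it goes back to work on ground reducibility, see~\cite{CJ03}.

In Sec.~\ref{sec:loops} we divide trees into three kinds: \emph{small}, \emph{tall} and \emph{rich}. There are finitely many small trees. A rich tree contains a loop whose least color is even, so such loops may be inserted infinitely often along a path. A tall tree contains a loop which can be repeated without creating any local equality. These loops are used at most once per path.

In Sec.~\ref{sec:pump} we use both sorts of loops to make all non-small subtrees behave like independent variables. The local equalities which survive can be recognized by an ordinary parity automaton. The threshold for smallness is computed once. It does not depend on the hypothetical automaton for $h(L)$, and this is what makes regularity decidable.

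\section{Notation and preliminaries}\label{sec:not}

\subsection{Trees and homomorphisms}
We write $[k]=\{1,\ldots,k\}$. Alphabets are finite and ranked, and $r\geq 2$ bounds all ranks. The set of finite and infinite trees over $\Sigma$ is $T(\Sigma)$. The \emph{nodes} or \emph{positions} of a tree $t$ form a set $\Pos(t)\sse[r]^*$, and $|u|$ is the \emph{depth} of $u$. We write $u\leq v$ if $u$ is a prefix of $v$. Then $u$ is an \emph{ancestor} of $v$, and $[u,v)=\{w\mid u\leq w<v\}$. The subtree at $u$ is $t|_u$. A statement $t|_p=t|_{p'}$ or $t|_p\neq t|_{p'}$ presupposes that both positions exist.

When we count subtrees, equal trees are counted once. A tree is \emph{regular} if it has finitely many subtrees. We write $t'\preceq t$ if $t'$ is a subtree of $t$. We write $t'\prec t$ if $t'\preceq t$ and $t\not\preceq t'$. The \emph{component} of $t$ is the set $\{t'\mid t'\preceq t\preceq t'\}$.

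\emph{Variables} are additional symbols of rank zero. A tree without variables is \emph{ground}. By $U[\bar z]$ we denote the result of replacing all occurrences of each variable in $U$ by the corresponding entry of $\bar z$. A finite or infinite system of equations $z_j=U_j[\bar z]$ in which no $U_j$ is a variable has exactly one solution, by Banach's fixed point theorem~\cite{Cou83}.

As in~\cite{CDDMS22}, the variables $1,\ldots,r$ are called \emph{holes}. A \emph{homomorphism} $h$ from $\Gamma$ to $\Sigma$ assigns to each $f\in\Gamma$ a tree $h(f)\in T(\Sigma\cup[\rk(f)])$ which is not a hole. We call $h(f)$ a \emph{pattern}. Throughout, patterns are regular trees, given by finite graphs. The map $h:T(\Gamma)\to T(\Sigma)$ is the unique one with
\[
h(f(s_1,\ldots,s_k))=h(f)[h(s_1),\ldots,h(s_k)].
\]
Variables in the argument of $h$ are left unchanged.

We let $\kappa$ bound the number of subtrees of each pattern. For a subtree $U$ of a given pattern, $\pi_U$ is its least position in the length-lexicographic order. These positions form a prefix-closed set, and $|\pi_U|<\kappa$.

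\subsection{Equations between trees}
Let $A$ and $A'$ be trees with finitely many variables. A \emph{solution} of the equation $A=A'$ is a tuple $\bar z$ of ground trees with $A[\bar z]=A'[\bar z]$. A variable is \emph{balanced} if it occurs at the same positions in $A$ and in $A'$.

\begin{lem}\label{lem:eq}
\leavevmode
\begin{enumerate}
\item If $A\neq A'$ and all variables are balanced, then there is no solution. Hence, in any equation, the values of the balanced variables have no influence on its truth.
\item If $A\neq A'$ and $X$ is the only variable, then there is at most one solution $z$. It satisfies $z=U[z]$ for some subtree $U\neq X$ of $A$ or $A'$. Hence, if $X$ is unbalanced in any equation and the other values are fixed, then at most one value of $X$ gives a solution.
\item If $z=U[z]$ with $U\neq X$, then every subtree of $z$ is $U'[z]$ for some $U'\preceq U$.
\item If $X$ occurs in $c$, then $z\mapsto c[z]$ is injective. If moreover $c[z]\neq z$, then the iterates $c^k[z]$, $k\geq 0$, are pairwise distinct.
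\end{enumerate}
\end{lem}

\begin{proof}
If $A\neq A'$, consider a shortest position with different labels. If neither label is a variable, then there is no solution. Otherwise one side has an unbalanced variable $X$ there, and the other side has a subtree $U\neq X$. Every solution then satisfies $X=U$. This gives the first parts of (1) and (2). The second parts follow by substituting the values of the other variables.

For (3), follow a position of $z$ inside $U$ and restart at the root whenever $X$ is reached. Injectivity in (4) is clear. If $c^i[z]=c^j[z]$ with $i<j$, then $z$ and $c[z]$ are both fixed points of $c^{j-i}$. Hence they are equal.
\end{proof}

The next lemma uses the elimination step of unification.

\begin{lem}\label{lem:ladder}
Let $\bar z_1,\ldots,\bar z_k$ be $n$-tuples of ground trees. For each $j$ let $\cE_j$ be a set of at most $m$ equations in $n$ variables, none of which is solved by $\bar z_j$. Suppose that for all $i<j$ the tuple $\bar z_i$ solves some equation of $\cE_j$. Then $k\leq(m+1)^n$.
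\end{lem}

\begin{proof}
We use induction on $n$. For $n=0$ all tuples are equal, so $k\leq1$. Let $n>0$. Fix an equation of $\cE_k$, and let $I$ be the set of those $i<k$ for which $\bar z_i$ solves it. Assume $I\neq\emptyset$. The two sides of the equation differ, so all its solutions satisfy some equation $X=U$ with $U\neq X$. Let $U^*$ be the unique tree over the other variables with $U^*=U[X\leftarrow U^*]$. All solutions satisfy $X=U^*$.

Substitute $U^*$ for $X$ in all $\cE_i$ with $i\in I$. This does not change which of these equations the tuples $\bar z_i$, $i\in I$, solve. By induction $|I|\leq(m+1)^{n-1}$. Therefore $k\leq 1+m(m+1)^{n-1}\leq(m+1)^n$.
\end{proof}

\section{Regular tree languages and equality tests}\label{sec:reg}

\subsection{Parity automata}
A \emph{parity-NTA} has a finite set $Q$ of states, an initial state, transitions $(q,f,q_1,\ldots,q_{\rk(f)})$, and a coloring of $Q$ by natural numbers. A \emph{run} labels the nodes of a tree by states according to the transitions and starts in the initial state. It is \emph{accepting} if on each infinite path the least color seen infinitely often is even. The accepted languages are the \emph{regular} ones. We use two known facts.
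\begin{itemize}
\item Regular languages are effectively the languages definable in monadic second-order logic (MSO), and their emptiness is decidable~\cite{Rab69,GTW02}. In particular, they form an effective Boolean algebra which contains $\{t\}$ for each regular tree $t$.
\item If $R$ is regular and $h$ is a homomorphism, then $h^{-1}(R)$ is effectively regular. This is a special case of~\cite[Lem.~6.1]{CDDMS22}.
\end{itemize}

\begin{rem}\label{rem:nondel}
Suppose that the hole $i$ does not occur in $h(f)$. Then we may remove the $i$-th subtree of every $f$-node and lower the rank of $f$. This preserves $h(L)$. It also preserves regularity of $L$ effectively: keep the transitions whose removed states accept some tree. So \emph{we assume from now on that every hole $i\in[\rk(f)]$ occurs in $h(f)$.}

The classical definition also allows $h(f)$ to be a hole. After the step above such letters have rank one, and $h$ is defined on trees without an infinite chain of them. Contracting the finite chains preserves regularity, since an automaton can guess a chain and remember its least color. Our decidability results therefore cover this case as well.
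\end{rem}

\subsection{Equality languages}
Let $\Pi_d$ be the set of words over $[r]$ of length at most $d$. Let $\Omega_d$ be the set of pairs $(p,p')\in\Pi_d^2$ with $p\neq p'$. For a tree $t$, possibly with variables, and a set $F$ of ground trees, put
\[
\eq_d(t)=\{(p,p')\in\Omega_d\mid t|_p=t|_{p'}\},\qquad
\eq^F_d(t)=\{(p,p')\in\eq_d(t)\mid t|_p\in F\}.
\]
An \emph{annotation} of $t$ is a map $\eta:\Pos(t)\to2^{\Omega_d}$. We view $(t,\eta)$ as a tree over $\Sigma\times2^{\Omega_d}$, and we compare annotations by pointwise inclusion.

\begin{defi}\label{def:eqlang}
Let $M$ be a regular set of annotated trees which is \emph{monotone}: if $(t,\eta)\in M$ and $\eta\sse\eta'$, then $(t,\eta')\in M$. The \emph{equality language} given by $M$ is
\[
K=\{t\mid (t,\,w\mapsto\eq_d(t|_w))\in M\}.
\]
Using $\eq_d^F$ in place of $\eq_d$ defines the language $K_F$.
\end{defi}

We have $K_F\sse K$. If $F$ is a finite set of regular trees, then $K_F$ is effectively regular. A parity-NTA with equality constraints attaches a set $E\sse\Omega_d$ to each transition and may use it at a node $w$ only if $E\sse\eq_d(t|_w)$. Its language is an equality language.

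For $L\sse T(\Gamma)$ let $L_F$ be the set of those $s\in L$ in which only trees of $F$ are duplicated. That is, $h(s|_{wi})\in F$ whenever the hole $i$ occurs more than once in $h(s(w))$.

\begin{lem}\label{lem:image}
If $L$ is regular, then $h(L)$ is effectively an equality language $K$ with the following properties.
\begin{enumerate}
\item If $F$ is closed under subtrees, then $K_F\sse h(L_F)$.
\item For each finite set $F$ of regular trees there is a finite set $F'$ of regular trees with $h(L_F)\sse K_{F'}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $f\in\Gamma$ let $E_f\sse\Omega_\kappa$ consist of all pairs $(\pi_Uj,\pi_{U|_j})$ with different entries, where $U$ is a subtree of $h(f)$ and $j$ is a child of its root. A tree $t$ equals $h(f)[\bar z]$ if and only if
\begin{itemize}
\item $t(\pi_U)=U(\eps)$ for each subtree $U$ which is not a hole,
\item $E_f\sse\eq_\kappa(t)$, and
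\item $t|_{\pi_i}=z_i$ for each hole $i$.
\end{itemize}
Indeed, these conditions say that the trees $t|_{\pi_U}$ solve the system of equations whose unique solution consists of the trees $U[\bar z]$.

Take a parity-NTA for $L$. We define $M$ by an automaton which acts as follows at a node $w$ in state $q$. It guesses a transition $(q,f,q_1,\ldots,q_k)$, checks $E_f\sse\eta(w)$, and checks the labels at the nodes $w\pi_U$. It continues in state $q_i$ at $w\pi_i$ and accepts all other branches. Intermediate states have the color of $q$. The positions $\pi_i$ are nonempty and pairwise incomparable, so this is a parity-NTA, and $M$ is monotone.

An accepting run on $t$ with its true annotation spells out a tree $s\in L$. The subtrees of $t$ at the nodes where transitions are guessed satisfy the equations defining $h$ on $s$. So $t=h(s)$. Conversely, each $s\in L$ gives an accepting run on $h(s)$. Hence $K=h(L)$.

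A hole occurs more than once in $h(f)$ if and only if it occurs in $U|_j$ for some pair in $E_f$. For the direction from left to right, take an occurrence other than $\pi_i$ and its shortest prefix which is not of the form $\pi_U$. The other direction is clear. This gives (1). It also gives (2), where $F'$ consists of all subtrees of patterns with their holes filled from $F$.
\end{proof}

\section{Loops}\label{sec:loops}
In this section and the next we fix a parity-NTA $\cA$ over $\Gamma$ with state set $Q$, a homomorphism $h$, and a number $d\geq1$. We use the following constants:
\begin{align*}
\tau&=|Q|\,(3|\Gamma|+1)^{r^{d+1}}, & m&=d\,|\Pi_d|^2, & N&=\tau(m+1)^{r^d}+1,\\
a&=Nr^\kappa, & \lambda&=a+d\kappa+d+3, & b&=(\kappa+1)N\lambda.
\end{align*}

\subsection{Small, tall and rich trees}
\begin{defi}
A ground tree is \emph{rich} if it has an infinite path on which every tail meets more than $a$ distinct subtrees. It is \emph{small} if it is not rich and every $\prec$-chain of its subtrees has at most $b$ elements. All other trees are \emph{tall}. These are the three \emph{kinds} of trees.
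\end{defi}

Subtrees of non-rich trees are non-rich, and subtrees of small trees are small.

\begin{lem}\label{lem:small}
A tree is non-rich if and only if it is regular and the component of each of its subtrees has at most $a$ elements. The small trees form a finite computable set of regular trees.
\end{lem}

\begin{proof}
Consider the graph whose vertices are the distinct subtrees, with edges leading to the children. If it is infinite, then K\"onig's lemma gives an infinite simple path, and the tree is rich. If it is finite, then every infinite path eventually stays in one component. Moreover, a component with more than one element has a path visiting all its elements infinitely often. This proves the first claim.

A path in a small tree thus meets at most $ab$ distinct subtrees. Each subtree is reached by a path without repetitions, so there are at most $r^{ab}$ subtrees. We can list and test all graphs of this size.
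\end{proof}

Now fix a tree $s$ with an accepting run $\rho$ of $\cA$. The \emph{value} of a node $w$ is $y_w=h(s|_w)$. The kind of $w$ is the kind of $y_w$. By Rem.~\ref{rem:nondel}, $u\leq v$ implies $y_v\preceq y_u$.

For $u\leq v$, replace the subtree at $v$ by a variable $X$ in $s|_u$, and let $c_{u,v}$ be the image of the result under $h$. Then $y_u=c_{u,v}[y_v]$. The variable $X$ occurs in $c_{u,v}$, and only at depths at least $|v|-|u|$. At most $(|v|-|u|)\kappa+1$ subtrees of $c_{u,v}$ contain $X$. Its ground subtrees are subtrees of $y_u$.

A path in $y_x$ runs through the patterns of successive nodes $x=x_0,x_1,\ldots$ of $s$, where $x_{i+1}$ is a child of $x_i$. On entering the pattern of $x_i$ it meets the subtree $y_{x_i}$. Inside this pattern it meets at most $\kappa$ distinct subtrees, and each of them occurs in $y_{x_i}$ at a depth less than $\kappa$.

\subsection{Windows and loops}
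The \emph{frontier} of a node $w$ consists of the nodes $wi$ with $i\in[r]^d$. In $s|_w$, replace the subtree at each such $i$ by its own variable $X_i$. The image of the result under $h$ is the \emph{window} $W_w$. We have $y_w=W_w[X_i\leftarrow y_{wi}]$. All variables of $W_w$ have depth at least $d$. So $W_w$ has the same positions in $\Pi_d$ as each of its instances.

The \emph{type} of $w$ consists of the state $\rho(w)$ and of the labels and kinds of all nodes $wp$ with $p\in\Pi_d$. There are at most $\tau$ types. Nodes of equal type have equal windows.

\begin{defi}
A \emph{loop} is a pair $(u,v)$ of nodes of equal type with $u<v$ and $|v|-|u|>d$, such that for all $w<v$ with $|v|-|w|<d$ and all $p,p'\in\Pi_d$
\begin{equation}\label{eq:junction}
y_w|_p\neq y_w|_{p'}\implies c_{w,v}[y_u]\big|_p\neq c_{w,v}[y_u]\big|_{p'}.
\end{equation}
We call $u$ its \emph{top} and $v$ its \emph{bottom}.
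\end{defi}

Thus, putting $s|_u$ in the place of $s|_v$ creates no local equality just above $v$.

\begin{lem}\label{lem:loop}
If $v_1<\cdots<v_N$ are nodes at mutual distances greater than $d$, then $(v_i,v_j)$ is a loop for some $i<j$.
\end{lem}

\begin{proof}
More than $(m+1)^{r^d}$ of the nodes have the same type, hence the same window $W$. We keep only these. Let $\bar z_j$ be the tuple of values at the frontier of $v_j$. Let $\cE_j$ consist of the equations
\[
c_{w,v_j}[W]\big|_p=c_{w,v_j}[W]\big|_{p'}
\]
for all $w<v_j$ with $|v_j|-|w|<d$ and all $p,p'\in\Pi_d$ with $y_w|_p\neq y_w|_{p'}$. There are at most $m$ of them, and $\bar z_j$ solves none. By Lem.~\ref{lem:ladder} there are $i<j$ such that $\bar z_i$ solves no equation of $\cE_j$. This is~\eqref{eq:junction}.
\end{proof}

\subsection{Loops below rich nodes}
\begin{lem}\label{lem:rich}
Every rich node $x$ has a rich child. Moreover, there is a loop $(u,v)$ of rich nodes with $x<u$ and $y_u\neq y_v$, such that the least color on $[u,v)$ is even.
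\end{lem}

\begin{proof}
Take a path witnessing that $y_x$ is rich. Since $a\geq\kappa$, it cannot stay in one pattern. So it runs through the patterns of an infinite path $x=x_0,x_1,\ldots$ of $s$, and all $x_i$ are rich. Each value $y_{x_i}$ accounts for at most $r^\kappa$ of the subtrees met. Hence every tail of $x_0,x_1,\ldots$ carries at least $N$ distinct values.

The least color seen infinitely often on $x_0,x_1,\ldots$ is even. Choose nodes $x<v_1<\cdots<v_N$ on this path with pairwise distinct values and at mutual distances greater than $d$. We can do this so that no smaller color occurs from $v_1$ on, and so that this color occurs in each $[v_i,v_{i+1})$. Now apply Lem.~\ref{lem:loop}.
\end{proof}

\subsection{Loops below tall nodes}
\begin{lem}\label{lem:tall}
For every tall node $x$ there is a loop $(u,v)$ of small nodes with $x<u$ and $y_u\neq y_v$ which has the following property. Put $z_k=c_{u,v}^k[y_v]$. Then for all $k\geq0$, $w\in[u,v)$ and $p,p'\in\Pi_d$
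\begin{equation}\label{eq:tall}
y_w|_p\neq y_w|_{p'}\implies c_{w,v}[z_k]\big|_p\neq c_{w,v}[z_k]\big|_{p'}.
\end{equation}
\end{lem}

\begin{proof}
The tree $y_x$ is regular, so it has a longest $\prec$-chain of subtrees. This chain has more than $b$ elements. Its lowest $b$ elements $t_1\succ\cdots\succ t_b$ are small, since otherwise there would be a longer chain. Take a path in $y_x$ which meets them in this order, and cut the chain into $N\lambda$ blocks of $\kappa+1$ consecutive elements. Within each block the path enters a new pattern. The value of the corresponding node lies between the last and the first element of the block with respect to $\preceq$.

This gives $N\lambda$ small nodes on a path below $x$ whose values decrease strictly. Apply Lem.~\ref{lem:loop} to every $\lambda$-th of them. We obtain a loop $(u,v)$ and nodes
\[
u=u_0<u_1<\cdots<u_\lambda\leq v\qquad\text{with}\qquad y_{u_0}\succ y_{u_1}\succ\cdots\succ y_{u_\lambda}.
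\]
In particular $y_u\neq y_v$. Note that $z_1=y_u$, and that $z_k\succeq y_u$ for all $k\geq1$. We prove two claims.

\smallskip\noindent\emph{Claim 1. Let $e\succeq y_u$, and let $U\neq X$ be a tree whose ground subtrees are subtrees of $y_{u_2}$. Then $e\neq U[e]$.}

Suppose $e=U[e]$. By Lem.~\ref{lem:eq}(3) the subtree $y_{u_1}$ of $e$ is $U'[e]$ for some $U'\preceq U$. If $U'$ contains $X$, then $y_{u_1}\succeq e\succeq y_{u_0}$. If $U'$ is ground, then $y_{u_1}\preceq y_{u_2}$. Both are false.

\smallskip\noindent\emph{Claim 2. Let $k\geq1$, $u\leq o\leq u_{d+2}$ and $e=c_{o,v}[z_k]$. Let $g$ be a tree in which at most $d\kappa+1$ subtrees contain $X$, and whose ground subtrees are subtrees of $y_u$. If $g|_p\neq g|_{p'}$, then $g|_p[e]\neq g|_{p'}[e]$.}

The trees $c_{u_j,v}[z_k]$ with $d+2\leq j\leq\lambda$ are subtrees of $e$, and each has $y_u$ as a subtree. They are pairwise distinct, by Claim~1 applied to $U=c_{u_j,u_{j'}}$ for $j<j'$. So at least $\lambda-d-1=a+d\kappa+2$ subtrees of $e$ have $y_u$ as a subtree.

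Suppose that $e$ solves $g|_p=g|_{p'}$. By Lem.~\ref{lem:eq}(2,3), every subtree of $e$ is $U'[e]$ for some $U'\preceq g$. At most $d\kappa+1$ of these $U'$ contain $X$. If $U'$ is ground and $U'\succeq y_u$, then $U'$ is in the component of $y_u$, which has at most $a$ elements. This allows only $a+d\kappa+1$ such subtrees, a contradiction.

\smallskip
We now prove~\eqref{eq:tall}. It is trivial for $k=0$. Let $k\geq1$ and $y_w|_p\neq y_w|_{p'}$.

\emph{Case 1: $w<u_2$.} Let $o$ be the node $d$ steps below $w$ on the path to $v$. Then $o\leq u_{d+2}$. The tree $g=c_{w,o}$ has the positions $p$ and $p'$. We have $g|_p\neq g|_{p'}$, because $g[y_o]=y_w$. Since $c_{w,v}[z_k]=g[c_{o,v}[z_k]]$, Claim~2 applies.

\emph{Case 2: $w\geq u_2$ and $|v|-|w|\geq d$.} Then $c_{w,v}|_p$ and $c_{w,v}|_{p'}$ exist and differ. If $z_k$ made them equal, then $z_k=U[z_k]$ for some subtree $U\neq X$ of $c_{w,v}$. This contradicts Claim~1.

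\emph{Case 3: $|v|-|w|<d$.} For $k=1$ the assertion is~\eqref{eq:junction}. For $k\geq2$ let $o$ be the node $d-(|v|-|w|)$ steps below $u$ on the path to $v$. Put $g=c_{w,v}[c_{u,o}]$. This is the image of a context whose variable has depth $d$. So $g$ has the positions $p$ and $p'$, and it satisfies the hypotheses of Claim~2. We have $g[y_o]=c_{w,v}[y_u]$, so~\eqref{eq:junction} gives $g|_p\neq g|_{p'}$. Since $c_{w,v}[z_k]=g[c_{o,v}[z_{k-1}]]$, Claim~2 applies again.
\end{proof}

\section{The pumping theorem}\label{sec:pump}
The \emph{generic window} $G_w$ is obtained from $W_w$ by substituting $y_{wi}$ for $X_i$ at all small frontier nodes $wi$. The other variables stay. Since $y_w$ is an instance of $G_w$, we have $\eq_d(G_w)\sse\eq_d(y_w)$. The theorem removes all other local equalities at once.

\begin{thm}\label{thm:pump}
Let $s\in L(\cA)$ and let $F$ be a finite set of ground trees. There are a tree $s'\in L(\cA)$ and a label-preserving map $\phi:\Pos(s')\to\Pos(s)$ with $\phi(\eps)=\eps$, such that the following holds for each node $w'$, where $w=\phi(w')$ and $y'=h(s'|_{w'})$.
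\begin{enumerate}
\item $\eq_d(y')\sse\eq_d(G_w)$.
\item If $p\in\Pi_d$ and $y'|_p\in F$, then $G_w|_p$ is ground.
\end{enumerate}
\end{thm}

The proof takes the rest of this section.

\subsection{Demands and variants}
The \emph{demands} of a node $w$ of $s$ are the following finitely many disequations, where $p,p'\in\Pi_d$:
\begin{itemize}
\item $W_w|_p\neq W_w|_{p'}$, whenever $G_w|_p\neq G_w|_{p'}$;
\item $W_w|_p\neq e$, whenever $e\in F$ and $G_w|_p$ is not ground.
\end{itemize}
A demand is \emph{met} if it is true for the values at the frontier. It is \emph{rich} if the variable of some rich frontier node is unbalanced in it. Otherwise it is \emph{tall} if the variable of some tall frontier node is unbalanced. In the remaining case it is \emph{small}.

Small demands are of the first form, and they are met in $s$. Indeed, $G_w|_p$ and $G_w|_{p'}$ differ and all their variables are balanced, so Lem.~\ref{lem:eq}(1) applies.

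A \emph{variant} is a tree $s'$ with a map $\phi:\Pos(s')\to\Pos(s)$ such that $\phi(\eps)=\eps$, the map $\rho\circ\phi$ is a run on $s'$, and each $s'|_{w'}$ agrees with $s|_{\phi(w')}$ on $\Pi_d$. Then $w'$ and $\phi(w')$ have the same window. A node $w'$ \emph{inherits} its state, its kind and its demands from $\phi(w')$. Whether a demand is met is decided by the values in $s'$. We call $w'$ \emph{intact} if $s'|_{w'}=s|_{\phi(w')}$ and $\phi(w'p)=\phi(w')p$ for all $p$.

It suffices to construct a variant whose run is accepting and in which all demands are met.

\subsection{Meeting the rich demands}
We construct a sequence of variants with three properties.
\begin{enumerate}
\item[(I1)] With the inherited states and kinds, each node $w'$ has the type of $\phi(w')$.
\item[(I2)] All non-rich nodes are intact.
\item[(I3)] All small demands are met.
\end{enumerate}
By (I1) and Lem.~\ref{lem:rich}, rich nodes have rich children, and their ancestors are rich. We also maintain a growing number $l$. All nodes of depth at least $l$ are intact, and nodes of depth at most $l$ will never change again. We begin with $s$, the identity map, and $l=0$.

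For $j=0,1,\ldots$ we raise $l$ above $j+d$. Then we treat the finitely many rich demands at nodes of depth $j$, one after the other. Consider such a demand at $w'$, and let $x'$ be a rich frontier node whose variable is unbalanced.

Suppose that the demand is not met. Choose a rich node of depth $l$ below $x'$. It is intact, so Lem.~\ref{lem:rich} gives a copy $(u',v')$ of a loop $(u,v)$ strictly below it. Replace the subtree at $v'$ by $s|_u$ and put $\phi(v'p)=up$. Since $y_u\neq y_v$, the value of $x'$ changes by Lem.~\ref{lem:eq}(4). The other frontier values stay the same. By Lem.~\ref{lem:eq}(2) the demand is now met. We raise $l$ above $|v'|$.

In either case the two sides of the demand now differ at some position. The labels at this position depend on finitely many nodes. We raise $l$ beyond their depths, so the demand is met from now on.

A replacement yields a variant with (I1), because $u$ and $v$ have the same type. It preserves (I2), because all ancestors of $v'$ are rich. For (I3), only the proper ancestors of $v'$ need attention.
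\begin{itemize}
\item At distance at least $d$ from $v'$, only the value of a rich frontier node changes. Its variable is balanced in every small demand.
\item At distance less than $d$, the node was an intact copy of some $w\in[u,v)$. Its small demands stay met by~\eqref{eq:junction}.
\end{itemize}

The sequence converges to a variant $s_1$ with (I1) and (I2), in which all rich demands are met. The truth of a small demand depends only on the values of non-rich frontier nodes, and these are eventually constant. So (I3) holds in $s_1$, too.

We show that the run on $s_1$ is accepting. Consider an infinite path. For each replacement node $v'$ on it, delete the segment $[u',v')$. These segments are pairwise disjoint, and no replacement node is deleted. Since $\phi(v')=\phi(u')$, the remaining nodes are mapped by $\phi$ onto an infinite path of $s$, which satisfies the parity condition. Now consider the least color seen infinitely often on the original path. If it occurs at infinitely many remaining nodes, then it is even. Otherwise it is the least color of some deleted segment, and it is even by Lem.~\ref{lem:rich}.

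\subsection{Meeting the tall demands}
All tall nodes of $s_1$ are intact. Go through them in length-lexicographic order. If no loop chosen so far has its top below the current node $x'$, choose a copy of a loop from Lem.~\ref{lem:tall} below $x'$. An earlier top is small, so it is not an ancestor of $x'$. Hence the chosen tops are pairwise incomparable, and every tall node is an ancestor of one of them.

Number the chosen loops $\ell=1,2,\ldots$ and take exponents $n_\ell\geq1$. If loop $\ell$ is a copy of $(u,v)$, let $C$ be the context of $s$ from $u$ to $v$. Replace the subtree $C[s|_v]$ at its top by $C^{n_\ell}[s|_v]$, and let $\phi$ map each copy of a node to its original. Since $u$ and $v$ have the same type, the result $s'$ is a variant. Its run is accepting: an infinite path either is a path of $s_1$, or it enters one modified subtree and then ends in a subtree of $s$. It remains to choose the exponents.

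A node at or below a chosen top inherits its demands from a small node $w$. Here $G_w=y_w$, so the demands are disequalities which are true in $s$. For copies of nodes in $[u,v)$ they are met by~\eqref{eq:tall}. The other nodes below the top have unchanged subtrees. So all these demands are met for all exponents.

Let $w'$ be any other node. It is a node of $s_1$. Call a frontier node of $w'$ \emph{live} if in $s_1$ it is an ancestor of the bottom of a chosen loop. All tall frontier nodes are live. Loops are longer than $d$, so the frontier nodes which are not live keep their values. Consider a demand at $w'$.

If all live variables are balanced in it, then it is rich or small. So it is met in $s_1$, and by Lem.~\ref{lem:eq}(1) it is met in $s'$.

Otherwise, choose a live frontier node $x'$ with an unbalanced variable. \emph{Charge} the demand to a loop $\ell$ whose bottom lies below $x'$. Fix all exponents except $n_\ell$. The value of $x'$ is then $U[z_{n_\ell-1}]$, where $z_k$ is as in Lem.~\ref{lem:tall}, and where $U$ contains $X$ and does not depend on $n_\ell$. By Lem.~\ref{lem:eq}(4) these values are pairwise distinct. The other frontier values do not depend on $n_\ell$. So, by Lem.~\ref{lem:eq}(2), the demand fails for at most one $n_\ell$.

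A loop $\ell$ is charged only by ancestors of its top, hence by a finite number $m_\ell$ of demands. Choose the exponents independently, with $n_\ell$ uniform in $[2^{\ell+1}m_\ell+1]$. The failure of a demand is a closed, hence measurable, event. The probability that some demand fails is at most $\sum_{\ell\geq1}2^{-\ell-1}=1/2$. Thus some choice meets all demands, and Thm.~\ref{thm:pump} is proved. \qed

\section{Main results: Inclusion and regularity of images}\label{sec:main}

\begin{thm}\label{thm:main}
The following problems are decidable.
\begin{itemize}
\item Input: A regular language $L\sse T(\Gamma)$, a homomorphism $h$ from $\Gamma$ to $\Sigma$, and an equality language $K\sse T(\Sigma)$.
\item Question 1: Is $h(L)\sse K$?
\item Question 2: Is $h(L)\setminus K$ finite?
\item Question 3: Is there a regular language $R$ with $h(L)\sse R\sse K$?
\end{itemize}
Moreover, one can compute a finite set $F_0$ of regular trees, closed under subtrees, such that the answer to Question~3 is positive if and only if $h(L)\sse K_{F_0}$.
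\end{thm}

\begin{proof}
Let $K$ be given by $M$, with annotations in $\Omega_{d_0}$, and put $d=d_0+\kappa$. We first move the annotations from the image to the preimage. For $f\in\Gamma$ and $E\sse\Omega_d$, let $\widehat h(f,E)$ be the pattern $h(f)$ annotated as follows. A position whose subtree $U$ is not a hole receives the set
\[
\{(p,p')\in\Omega_{d_0}\mid(\pi_Up,\pi_Up')\in E\}.
\]
The new patterns are regular trees, so $\widehat h$ is a homomorphism. We can therefore compute a parity-NTA $\cA$ for
\[
\{(s,\eta)\mid s\in L\text{ and }\widehat h(s,\eta)\notin M\}.
\]
Since $M$ is monotone, $L(\cA)$ is closed under shrinking annotations.

Put $\alpha_s(w)=\eq_d(y_w)$ and $\alpha^F_s(w)=\eq^F_d(y_w)$, where $y_w=h(s|_w)$. In $h(s)$, the subtree at an occurrence of $U$ in the pattern of $w$ is $y_w|_{\pi_U}$. Hence
\begin{align}
(s,\alpha_s)\in L(\cA)&\iff s\in L\text{ and }h(s)\notin K,\label{eq:A}\\
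(s,\alpha^F_s)\in L(\cA)&\iff s\in L\text{ and }h(s)\notin K_F.\label{eq:AF}
\end{align}

We apply Sec.~\ref{sec:loops} and Sec.~\ref{sec:pump} to $\cA$, to $d$, and to the homomorphism $(f,E)\mapsto h(f)$. Values, kinds and generic windows do not depend on the annotation. There are finitely many windows and finitely many small trees. So we can list all trees obtained from a window by replacing some variables by small trees. They are regular, and they include all generic windows. Let $F_0$ be the set of their ground subtrees.

Put $\gamma_s(w)=\eq_d(G_w)$ and
\[
Z=\{s\mid(s,\gamma_s)\in L(\cA)\}.
\]
The tree $G_w$ is determined by two pieces of data: the labels above the frontier of $w$, and the membership of the frontier subtrees in the regular languages $h^{-1}(t)$, for $t$ small. So $\gamma_s$ is MSO-definable in $s$, and $Z$ is effectively regular.

\smallskip\noindent\emph{Questions 1 and 2.}
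If $s\in L$ and $h(s)\notin K$, then $s\in Z$, by~\eqref{eq:A} and $\gamma_s\sse\alpha_s$.

Conversely, let $s\in Z$ and let $F$ be finite. Apply Thm.~\ref{thm:pump} to $(s,\gamma_s)$. It yields $(s',\gamma_s\circ\phi)\in L(\cA)$ with $\alpha_{s'}\sse\gamma_s\circ\phi$. By~\eqref{eq:A} we get $h(s')\in h(L)\setminus K$. If the generic window $G_\eps$ of $s$ is not ground, then also $h(s')\notin F$.

Thus $h(L)\sse K$ if and only if $Z=\emptyset$. If some $s\in Z$ has a non-ground $G_\eps$, then $h(L)\setminus K$ is infinite. Otherwise $h(L)\setminus K\sse h(Z)\sse F_0$ is finite. Both conditions are decidable.

\smallskip\noindent\emph{Question 3.} We prove two claims.

\smallskip\noindent\emph{Claim 1. If $h(L)\sse K_F$ for some finite set $F$, then $h(L)\sse K_{F_0}$.}

Suppose that $s\in L$ and $h(s)\notin K_{F_0}$. By~\eqref{eq:AF} we can apply Thm.~\ref{thm:pump} to $(s,\alpha_s^{F_0})$ and $F$. It yields $(s',\alpha^{F_0}_s\circ\phi)\in L(\cA)$. Let $(p,p')\in\alpha^F_{s'}(w')$ and $w=\phi(w')$. By the two assertions of the theorem, $G_w|_p$ and $G_w|_{p'}$ are equal and ground. Hence $y_w|_p=y_w|_{p'}\in F_0$. This shows $\alpha^F_{s'}\sse\alpha^{F_0}_s\circ\phi$. By~\eqref{eq:AF} we get $s'\in L$ and $h(s')\notin K_F$, a contradiction.

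\smallskip\noindent\emph{Claim 2. If $R\sse K$ is regular, then $R\sse K_F$ for some finite set $F$.}

Repeat the constructions above with $R$ in place of $L$ and the identity in place of $h$. Call the results $\cA'$, $F'_0$ and $Z'$. By Question~1 we have $Z'=\emptyset$. Now each variable occurs only once in a generic window. So $G_w|_p=G_w|_{p'}$ with $p\neq p'$ forces this subtree to be ground. Therefore $\gamma_s\sse\alpha_s^{F_0'}$ for all $s$. By~\eqref{eq:AF}, a tree $s\in R\setminus K_{F_0'}$ would belong to $Z'$. So we can take $F=F_0'$.

\smallskip
If $h(L)\sse R\sse K$ with $R$ regular, then the two claims give $h(L)\sse K_{F_0}$. Conversely, if $h(L)\sse K_{F_0}$, then $R=K_{F_0}$ is a positive answer. The condition is equivalent to the decidable inclusion $L\sse h^{-1}(K_{F_0})$.
\end{proof}

\begin{thm}\label{thm:hom}
It is decidable, given a regular language $L$ of finite and infinite trees and a homomorphism $h$, whether $h(L)$ is regular. If it is, then a parity-NTA for $h(L)$ can be computed. Moreover, there is a computable finite set $F_0$ of regular trees such that the following are equivalent.
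\begin{enumerate}
\item The language $h(L)$ is regular.
\item We have $h(L)=h(L_{F_0})$.
\item We have $h(L)=h(L_F)$ for some finite set $F$ of regular trees.
\end{enumerate}
\end{thm}

\begin{proof}
Let $K=h(L)$ be the equality language of Lem.~\ref{lem:image}. Then Question~3 of Thm.~\ref{thm:main} asks whether $h(L)$ is regular. If it is, then
\[
h(L)\sse K_{F_0}\sse h(L_{F_0})\sse h(L).
\]
This gives an automaton and the implication from (1) to (2). Clearly (2) implies (3). If (3) holds, then $h(L)\sse K_{F'}\sse K=h(L)$ by Lem.~\ref{lem:image}(2), and $K_{F'}$ is regular.
\end{proof}

\begin{cor}\label{cor:incl}
Given regular languages $L_1,L_2$ and homomorphisms $h_1,h_2$, it is decidable whether $h_1(L_1)\sse h_2(L_2)$, whether $h_1(L_1)=h_2(L_2)$, and whether $h_1(L_1)\setminus h_2(L_2)$ is finite.
\end{cor}

\begin{proof}
Combine Lem.~\ref{lem:image} and Thm.~\ref{thm:main}.
\end{proof}

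A \emph{substitution} $\sigma$ assigns a set $\sigma(x)$ of patterns to each letter $x$. Following~\cite{CDDMS22}, the set $\sio(s)$ is obtained by choosing a pattern independently at each node of $s$ and composing the chosen patterns. If $\sigma(x)$ is empty, a special constant $\bot$ is chosen, and results containing $\bot$ are discarded.

\begin{cor}\label{cor:subst}
Let $L$ and $R$ be regular, and let each $\sigma(x)$ be a finite set of regular trees. Then it is decidable whether $\sio(L)=R$, and whether $\sio(L)$ is regular.
\end{cor}

\begin{proof}
Introduce a letter $(x,t)$ for each possible choice $t$ at $x$, and let $h(x,t)=t$. The set $L'$ of all relabelings of trees in $L$ by choices is regular. We have $\sio(L)=h(L'\cap h^{-1}(T(\Sigma)))$. Apply Cor.~\ref{cor:incl} and Thm.~\ref{thm:hom}.
\end{proof}

A parity-NTA with \emph{disequality constraints} attaches a set $E\sse\Omega_d$ to each transition. It may use the transition at $w$ only if $E\cap\eq_d(t|_w)=\emptyset$.

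\begin{cor}\label{cor:diseq}
Emptiness and finiteness are decidable for parity-NTAs with disequality constraints. The same holds for the set of models of an MSO sentence with additional unary predicates ``$(p,p')\notin\eq_d(t|_w)$'' which occur only positively.
\end{cor}

\begin{proof}
Read the constraints or predicates from an annotation. This defines a regular set of annotated trees which is closed under shrinking annotations. Its complement is monotone and gives an equality language $K$. The language in question is $T(\Sigma)\setminus K$. Apply Thm.~\ref{thm:main} with $L=T(\Sigma)$ and the identity.
\end{proof}

\begin{rem}
Monotonicity cannot be dropped from Def.~\ref{def:eqlang}. Without it, Question~1 would include emptiness of automata with equality constraints, which is undecidable already for finite trees~\cite[Chapt.~4]{tata}.
\end{rem}

\section{Conclusion and open problems}
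Regularity, inclusion and finiteness of the difference are decidable for homomorphic images of regular languages of infinite trees, as they are for finite trees. In both settings an image is regular exactly when duplication can be confined to a finite set of trees.

We have not determined the complexity. The problems are \textsc{Exptime}-hard by~\cite{CGGR16}, while our procedure lists all small trees and is far more expensive. It would be interesting to know whether exponential time suffices for infinite trees.

Cor.~\ref{cor:subst} answers the question of~\cite{CDDMS22} only for finite sets $\sigma(x)$. With infinite sets, the equalities between the copies of a hole are in general no longer local, and our method does not apply.

Finally, Carayol, L\"oding and Serre~\cite{CLS16} compute the cardinality of the accepted language for constraints between siblings. Cor.~\ref{cor:diseq} separates finite from infinite languages for arbitrary disequality constraints. We do not know how to decide countability in this setting.

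\end{document}
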